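# Separatrix chaos: the absolute maximum of the layer width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest energy width of the separatrix chaotic layer as the frequency of a periodic perturbation of amplitude $h\to0$ runs over $(0,\infty)$. All results are proved for the Hamiltonian flow itself. If the perturbation differs between the saddles of the separatrix, the largest width is asymptotic to a constant times $h\ln(1/h)$. We find this constant for any number of saddles and any smooth waveform. Otherwise the largest width is $O(h)$. For a class of such systems containing the standard examples, we prove that the maximum does *not* lie on the low-frequency peaks described by the existing asymptotic theory. It lies at frequencies bounded away from zero, and its excess over those peaks, in units of $h$, survives as $h\to0$.

## 1. Introduction

A weak periodic perturbation replaces a separatrix by a chaotic layer. The usual tool for studying the layer is the separatrix map [1,2], and one of its main characteristics is its width in energy.

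Classical estimates put the largest width at order $h$, the perturbation amplitude. Resonances at the edge of the layer were later found to produce high peaks in the frequency dependence [3,4]. Soskin, Mannella and Yevtushenko [5,6] matched the separatrix map with a resonance Hamiltonian. Their rough estimates [5] give a maximum of order $h\ln(1/h)$ when the perturbation distinguishes the saddles (type I) and of order $h$ otherwise (type II), typically at a frequency of order $1/\ln(1/h)$.

The most complete theory is due to Soskin and Mannella [7]. They calculated the leading-order shapes and heights of the low-frequency peaks for three harmonically driven systems, and estimated the corrections. They placed the absolute maximum, typically, at the first-order resonance. For the pendulum with an oscillating suspension point, their peak height is $(8e+2)h$. Shevchenko [8] rederived the characteristic factor $e$, and observed larger heights numerically at finite $h$. These derivations are at the physical level of rigour. They treat one peak at a time as $h\to0$, whereas the number of competing peaks grows without bound.

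Mathematical work on the layer [9] gives two-sided estimates of the width, but does not resolve these peaks.

Here we control all frequencies at once, with two results.

**1.** For type I, we obtain the exact asymptotics of the absolute maximum for any chain of saddles and any smooth waveform (Theorem 1).

**2.** For the standard systems of type II, the absolute maximum is strictly larger than the limiting height of the low-frequency peaks, and is located at frequencies of order one (Theorem 2). The ratio of the two heights is unbounded over the class considered.

Section 2 defines the width and derives a separatrix map with uniform errors. Section 3 locates the boundary of the layer. Sections 4 and 5 treat types I and II.

## 2. Basic ideas

On the plane or the cylinder, consider the $C^\infty$ Hamiltonian

$$H=H_0(z)+hV(z,\varphi),\qquad z=(p,q),\qquad \dot\varphi=\omega>0,\tag{1}$$

where $V$ is $2\pi$-periodic in $\varphi$ with zero mean. Let $\Gamma_w$, $0<w\le w_0$, be a family of closed orbits with $H_0=w$. Suppose that as $w\to0$ they tend to a closed chain of hyperbolic saddles $z_1,\dots,z_m$, with exponents $\pm\lambda_j$, and of connections $\gamma_j(t)$ from $z_j$ to $z_{j+1}$. A saddle may occur more than once. The side below a separatrix is covered by the change $(p,H)\to(-p,-H)$. Put

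$$L=\ln(1/h),\qquad \Lambda=\sum_j\lambda_j^{-1},\qquad v_j(\varphi)=V(z_j,\varphi).$$

The system is of *type I* if the functions $v_j$ are not all equal. Otherwise it is of *type II*, and we subtract their common value from $V$, so that $v_j=0$.

Each saddle continues to a hyperbolic periodic orbit. There are two natural definitions of the width:

- $W_-$ is the supremum of those $w$ for which the unstable manifolds of these orbits meet $\Gamma_w\times S^1$.
- $W_+$ is the infimum of those $w$ for which an invariant torus separates these orbits from all $\Gamma_{w'}\times S^1$ with $w'\ge w$.

Clearly $W_-\le W_+$. We bound $W_-$ from below and $W_+$ from above. Thus $W(h,\omega)$ may denote either of them, or anything in between, and no assumption about mixing in the layer is needed. Set $W_{\max}(h)=\sup_{\omega>0}W(h,\omega)$.

Let $\Sigma_j$ be a transversal through $\gamma_j(0)$. We describe a crossing of $\Sigma_j$ by the phase $\varphi$ and the value $E$ of the *full* Hamiltonian. With $G_j=\partial_\varphi V-v_j'$, define

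$$S_j(\varphi)=v_j(\varphi)-\omega\int_0^\infty G_j(\gamma_{j-1}(t),\varphi+\omega t)\,dt,$$

$$U_j(\varphi)=v_j(\varphi)+\omega\int_{-\infty}^0 G_j(\gamma_j(t),\varphi+\omega t)\,dt.$$

Rigorous separatrix maps are reviewed in [9]. We need a version whose errors carry a factor $\omega$.

**Lemma 1.** *There are constants $C_j>0$ with the following property. Let $\omega\le\Omega$, with $\Omega$ fixed, and let a trajectory cross $\Sigma_{j-1}$ with $x=E/h-S_j(\varphi)\in[h^{1/4},h^{-1/4}]$. Then it reaches $\Sigma_j$ after a time $\tau$, where*

$$\tau=\frac1{\lambda_j}\ln\frac{C_j}{hx}+R_1,\qquad \varphi'=\varphi+\omega\tau,\qquad \frac{E'}h=x+U_j(\varphi')+\omega R_2.\tag{2}$$

*The remainders $R_{1,2}$, and their derivatives of any fixed order in $(\ln x,\varphi)$, are $O(h^{1/2})$ uniformly in $\omega$. Along the passage, $\int_0^\tau|G_j|\,dt=O(1)$. The unstable manifold of the $j$-th periodic orbit first meets $\Sigma_j$ in a curve $E=hU_j(\varphi)+O(h^2)$.*

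*Proof.* Near $z_j$ there are canonical coordinates in which $H_0$ depends only on their product [10]. Rescale them and extend them along the unperturbed flow up to the two sections. This gives a chart $(a,b)$ with

$$H_0=ab,\qquad \dot a=-\lambda(ab)\,a,\qquad \dot b=\lambda(ab)\,b,\qquad \lambda(0)=\lambda_j .$$

The sections cut the axes at $a=a_*$ and $b=b_*$. Put $C_j=a_*b_*$.

By normal hyperbolicity [11], the perturbed stable and unstable manifolds are graphs over the axes. For small $h$ they have any prescribed finite smoothness, jointly in the coordinates, $h$ and $\omega\in[0,\Omega]$. Subtract these graphs, which are $O(h)$, from $b$ and $a$. The new axes are invariant, so

$$\tfrac{d}{dt}\ln a=-\lambda_j+O(ab+h),\quad \tfrac{d}{dt}\ln b=\lambda_j+O(ab+h),\quad \tfrac{d}{dt}\ln(ab)=O(h).$$

The derivatives of the remainders in $(\ln a,\ln b,\varphi)$ obey the same bounds.

On the periodic orbit, $H=hv_j+O(h^2)$. Integrate the identity $\dot H=h\omega\,\partial_\varphi V$ along the two manifolds, relative to that orbit. Their traces on the sections are then $E=hS_j+O(h^2)$ and $E=hU_j+O(h^2)$.

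Our trajectory therefore starts at $a=a_*$, $b=hx/a_*$, up to relative errors $O(h^{3/4})$. For $t=O(L)$, Gronwall's inequality for the equations and their variational equations gives

$$\ln a=\ln a_*-\lambda_jt+O(h^{3/4}L),\qquad \ln b=\ln(hx/a_*)+\lambda_jt+O(h^{3/4}L),$$

together with derivatives. Solving for the exit time gives $\tau$. Finally,

$$\frac{E'-E}h=v_j(\varphi')-v_j(\varphi)+\omega\int_0^\tau G_j\,dt .$$

Write $G_j=G^0(a,0,\varphi)+G^0(0,b,\varphi)+O(ab+h)$, where $G^0$ is $G_j$ in the unperturbed chart and vanishes at the origin. The first two terms decay exponentially from the two ends of the passage. Up to $O(h^{3/4}L)$, their integrals are those in $S_j(\varphi)$ and $U_j(\varphi')$. ∎

In particular, $H=E+O(h)$ throughout a passage, and $H=E+O(h\omega)$ for type II. We use the map (2) in two ways.

**1. Lower bounds** come from finite orbits starting on an unstable manifold. Such an orbit starts with an arbitrary phase and with $x=U_j-S_{j+1}+O(h)$.

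**2. Upper bounds** come from invariant curves of the return map $F$ to $\Sigma_m$. A curve encircling the $(E,\varphi)$ cylinder sweeps out an embedded torus, which separates the extended phase space. Follow a stable manifold from a periodic orbit to a section, and then move across the section to $\Gamma_{w_0}$. This path has odd intersection number with the torus. Hence $W_+$ is at most the maximum of $H_0$ on the torus.

The map $F$ preserves $\oint E\,d\varphi$, so every encircling curve meets its image. This is the intersection property required in the following result.

**Moser's twist theorem** [12]. *There is an integer $r$ such that the following holds. Let $F_0(\xi,\vartheta)=(\xi,\vartheta+a(\xi))$ on a closed annulus, with $a$ smooth and $a'\ne0$. Every map with the intersection property that is sufficiently $C^r$-close to $F_0$ has an invariant encircling curve, on which it is conjugate to an irrational rotation.*

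## 3. The boundary of the layer

We work along arbitrary sequences $(h,\omega)$ with $h\to0$, passing to subsequences freely. Bounds valid for every sequence are uniform in $\omega$. Until Lemma 4, $\omega$ is bounded.

Let $T(w)=\sum_j\lambda_j^{-1}\ln(C_j/w)$, which is the period of $\Gamma_w$ up to $o(1)$. For a scale $N\in[1,L]$, put $y=E/(hN)$ and $\alpha=\omega T(hN)$. In the three cases below, $F$ has the form

$$y^+=y+\omega\,[g'(\varphi)+o(1)],\qquad \varphi^+=\varphi+\alpha+\omega\,[-\Lambda\ln y+o(1)],\tag{3}$$

where $g$ is a fixed smooth function. The errors tend to zero in every $C^r$ on compact subsets of $y>0$. In each case $x/N=y+o(1)$ at every section, which gives the second equation.

*(i) Type I, $N=L$.* Let $t_0=0,t_1,\dots,t_m$ be the crossing times. By (2),

$$y^+-y=L^{-1}\sum_j\,[v_j(\varphi+\omega t_j)-v_j(\varphi+\omega t_{j-1})]+O(\omega/L).$$

If $\omega L\to\infty$, then $g=0$. Otherwise we may assume $\omega\Lambda L\to2\pi\nu$, with $0\le\nu<\infty$. Put $s_j=\Lambda^{-1}\sum_{i\le j}\lambda_i^{-1}$, and let $v(s,\varphi)$ be 1-periodic in $s$, with

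$$v(s,\varphi)=v_j(\varphi)\qquad\text{for }s_{j-1}\le s<s_j .$$

Write each difference above as an integral of $v_j'$. Since $t_j/L\to\Lambda s_j$, we obtain

$$g(\varphi)=\Lambda\int_0^1v(s,\varphi+2\pi\nu s)\,ds.\tag{4}$$

*(ii) Type II, $N\to\infty$.* Here $S_j,U_j=O(\omega)$, so $g=0$.

*(iii) Type II, $N=1$, $\omega\to0$.* Let $\beta_j=\lim\omega t_j$ modulo $2\pi$. Then

$$g(\varphi)=\sum_j\Big[\int_0^\infty V(\gamma_{j-1}(t),\varphi+\beta_{j-1})\,dt+\int_{-\infty}^0V(\gamma_j(t),\varphi+\beta_j)\,dt\Big].\tag{5}$$

Call a sequence with $\omega\to0$ *resonant* if, for a fixed reduced fraction $n/k$ and a fixed $y_r>0$,

$$\alpha=2\pi n/k+\omega\,[\Lambda\ln y_r+o(1)]\pmod{2\pi}.\tag{6}$$

Call it *nonresonant* if $\operatorname{dist}(l\alpha,2\pi\mathbb Z)/\omega\to\infty$ for every integer $l\ge1$. Every sequence with $\omega\to0$ has a subsequence of one of these kinds. The adiabatic case $\alpha\to0$ is nonresonant, because $\alpha/\omega\to\infty$.

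For a resonant sequence, define

$$P(\varphi)=\frac1{k\Lambda}\sum_{i=0}^{k-1}g\Big(\varphi+\frac{2\pi in}k\Big)+\text{const},\qquad \min P=0,\qquad A=\max P.$$

Define also the function $\Phi(\sigma)>0$ by

$$\Phi\Big(\ln\frac\Phi\sigma-1\Big)=\begin{cases}1-\sigma,&\text{with }\Phi>\sigma,\ \text{ if }0<\sigma\le1,\\ -1,&\text{with }\Phi<\sigma,\ \text{ if }\sigma>1.\end{cases}\tag{7}$$

Implicit differentiation shows that $\Phi$ increases to $\Phi(1)=e$, drops to $1$, and then decreases. Put $Y=A\Phi(y_r/A)$, with $Y=0$ if $A=0$.

For sinusoidal $P$, the geometry of the next two lemmas is that of [5–8]. The treatment of small twists by averaging follows Ortega [13].

**Lemma 2.** *Fix $\varepsilon>0$. If $g=0$ or the sequence is nonresonant, then $F$ eventually has an invariant encircling curve in $0<y<\varepsilon$. If the sequence is resonant, $F$ eventually has one in $0<y<Y+\varepsilon$. The curves stay in a compact subset of $y>0$.*

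*Proof.* First let $g=0$, and take $Q=\lceil1/\omega\rceil$. Along a subsequence, $Q\omega\to t\ge1$ and $Q\alpha\to\beta$ modulo $2\pi$. The errors $o(\omega)$ in (3) accumulate to $o(1)$ over $Q$ steps, with derivatives. Thus $F^Q$ converges in $C^r$ to the twist map $(y,\varphi+\beta-t\Lambda\ln y)$. Moser's theorem gives an $F^Q$-invariant curve $\mathcal C$ in any prescribed annulus. The curves $\mathcal C$ and $F(\mathcal C)$ intersect, and both are minimal sets of $F^Q$, so they coincide.

In the nonresonant case, let $g_M$ be the Fourier truncation of $g$ at order $M$, and solve

$$\chi(\varphi+\alpha)-\chi(\varphi)=\omega g_M'(\varphi).$$

If $M\to\infty$ slowly enough, the zero-mean solution tends to zero in every $C^r$. In the variable $y-\chi(\varphi)$, the map has the form (3) with $g=0$.

In the resonant case, $F^k$ is, up to $o(\omega)$, an Euler step of length $k\omega$ for

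$$\dot y=\Lambda P'(\varphi),\qquad \dot\varphi=-\Lambda\ln(y/y_r).\tag{8}$$

This flow conserves

$$K=f(y)+P(\varphi),\qquad f(y)=y\,[\ln(y/y_r)-1].$$

The function $f$ decreases from $0$ to $-y_r$ on $(0,y_r]$, and then increases to infinity. For $K>A-y_r$, the level set therefore contains a graph over the whole circle in $y>y_r$. For $A-y_r<K<0$, it also contains one in $y<y_r$.

On either graph, $|\ln(y/y_r)|$ increases with $K$ at each $\varphi$. So the period $\int d\varphi/(\Lambda|\ln(y/y_r)|)$ has negative derivative in $K$, and the time-one map of (8) is an integrable twist map there. Take $Q$ divisible by $k$, with $Q\omega\to1$. As before, $F$ has invariant curves arbitrarily near each graph.

If $y_r\le A$, use the upper graph and let $K\downarrow A-y_r$. If $y_r>A$, use the lower graph and let $K\uparrow0$. In both cases the maximum of $y$ on the graph tends to $Y$. ∎

**Lemma 3.** *Take a resonant sequence in case (i) with $\nu<\infty$, or in case (iii). Suppose $A>0$ and $y_r\ne A$. Then, for each $\varepsilon>0$, an unstable manifold eventually reaches $y>Y-\varepsilon$. If $y_r<A$, it does so at a phase tending to a point where $P=0$.*

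*Proof.* We first choose a trajectory of (8). Let $\varphi_-$ be a global minimum of $P$, and $\varphi_+$ the first global maximum after it. Take $K\in(0,A)$ such that $K$ and $K+y_r$ are regular values of $P$. Such $K$ form an open dense set. Let $\varphi_0$ be the last point of $[\varphi_-,\varphi_+]$ where $P=K$. Then $P'(\varphi_0)>0$, and a trajectory issues from $(0,\varphi_0)$ with $\varphi$ increasing.

If $y_r>A$, this trajectory reaches $\varphi_+$ with $f(y)=K-A$. As $K\downarrow0$, this value of $y$ tends to $Y$.

If $y_r<A$, take $K$ slightly below $A-y_r$. As $K\uparrow A-y_r$, the point $\varphi_0$ stays away from $\varphi_+$, so eventually $P<K+y_r$ on $[\varphi_-,\varphi_0]$. The trajectory moves right until $P=K+y_r$, crosses $y=y_r$, and moves left to $\varphi_-$. There $f(y)=K$, and again $y\to Y$.

It remains to connect an unstable manifold to this trajectory across the singularity at $y=0$. In the variable $X=x/N$, the map (2) reads

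$$\varphi'=\varphi+\alpha_j+O\big(\omega(1+|\ln X|)\big),\qquad X'=X+\omega\,[\kappa_j(\varphi')+o(1)].\tag{9}$$

Here $\alpha_j=\omega\lambda_j^{-1}\ln(C_j/hN)$ converges modulo $2\pi$, and $\kappa_j=\lim\,(U_j-S_{j+1})/(N\omega)$ is smooth. Resonance implies $\omega\ge c/L$, so (9) holds down to values $X$ of order $\omega$.

Start from $\varphi_0$ and advance the phase by the limits of the $\alpha_j$. The resulting values of the $\kappa_j$ form a sequence of period $mk$. By comparison with (3), their sum over a period is $k\Lambda P'(\varphi_0)>0$. Begin the sequence just after the last minimum of its partial sums, as in the cycle lemma [14]. Then the sum of its first $i$ terms is at least $2ci$ for all $i\ge1$, with some $c>0$.

Launch an orbit on the unstable manifold at the corresponding section and phase. While its phases remain close enough to the periodic ones, $c\omega i\le X_i\le C\omega i$. By (6) and (9), the phase deviation during the first $\delta/\omega$ steps is then at most

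$$o(1)+C\omega\sum_{i\le\delta/\omega}\big(1+|\ln(\omega i)|\big)=o(1)+O\big(\delta\ln(1/\delta)\big).$$

For small fixed $\delta$, this closes the induction. At the end of a cycle, the orbit thus arrives at $y\asymp\delta$ and $\varphi=\varphi_0+O(\delta\ln(1/\delta))$. From there it follows (8) for any fixed finite time, with error $o(1)$. Since $\delta$ is arbitrary and the chosen level curve is regular, the lemma follows. ∎

**Lemma 4.** *If $h\to0$ and $\omega\to\infty$, then $W_+=o(h)$.*

*Proof.* Perform a fixed number $n$ of canonical averaging steps in $\varphi$. A change of variables of size $O(h/\omega)$ turns (1) into

$$H_*(z)+h\omega^{-n}V_*(z,\varphi),\qquad H_*-H_0=O(h/\omega),\qquad V_*=O(1),$$

with derivatives. Fix $\delta>0$, and consider $H_*=hy$ with $y$ near $\delta$. The saddle values of $H_*$ are $o(h)$. So these levels are closed orbits, whose periods satisfy $T_*'(y)\to-\Lambda/y$, with derivatives.

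Near a saddle take Morse coordinates, $H_*=\text{const}+ab$, so that $ab\asymp h$. In the variables $(\ln a,\ln b)$, the derivatives of the vector field of $H_*$ are $O(a+b)$. The perturbing field and its derivatives are

$$O\big(h\omega^{-n}(a^{-1}+b^{-1})\big)=O\big(\omega^{-n}(a+b)\big).$$

Since $\int(a+b)\,dt=O(1)$ over a passage, Gronwall's inequality bounds the change in the flow by $O(\omega^{-n})$. Differentiating the crossing times costs powers of $\omega$ independent of $n$. For large $n$, the return map is therefore

$$y^+=y+O(\omega^{-2}),\qquad \varphi^+=\varphi+\omega T_*(y)+O(\omega^{-2})\qquad\text{in }C^r.$$

Put $y=\delta+\xi/\omega$. Along a subsequence, the map converges to $(\xi,\varphi+\beta-\Lambda\xi/\delta)$. Moser's theorem gives a torus on which $H_0=h(\delta+o(1))$, and $\delta$ is arbitrary. ∎

## 4. Application to systems of type I

For each positive rational $\nu=n/k$ in lowest terms, set

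$$P_\nu(\varphi)=\frac1k\int_0^kv(s,\varphi+2\pi\nu s)\,ds,\qquad A_\nu=\max P_\nu-\min P_\nu.\tag{10}$$

These quantities involve only the saddle exponents and the values of $V$ at the saddles.

**Theorem 1.** *For every system of type I,*

$$\lim_{h\to0}\frac{W_{\max}(h)}{h\ln(1/h)}=e\,\max_{\nu\in\mathbb Q,\ \nu>0}A_\nu>0.\tag{11}$$

*More precisely, suppose $\omega T(hLy_r)=2\pi\nu+o(\omega)$ for a fixed rational $\nu>0$ and a fixed $y_r>0$. If $y_r\ne A_\nu$, then*

$$\frac{W}{hL}\to A_\nu\,\Phi(y_r/A_\nu),$$

*where the limit is $0$ if $A_\nu=0$. If $y_r=A_\nu$, the upper limit is at most $eA_\nu$. Along any sequence with no subsequence of this form, $W/(hL)\to0$.*

*Proof.* If $\omega\to\infty$, apply Lemma 4. For bounded $\omega$, we have $H_0/(hL)=y+o(1)$ throughout a turn. If $\omega L\to\infty$, apply Lemma 2 with $g=0$.

Otherwise $\alpha\to2\pi\nu<\infty$. The resonance condition (6) is then exactly the condition in the theorem, and (4) gives $P=P_\nu-\min P_\nu$. Lemmas 2 and 3 yield the stated limits. Since $\Phi\le e$ and $\Phi(\sigma)\to e$ as $\sigma\uparrow1$, we obtain (11) with a supremum on the right.

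To see that the supremum is attained, expand $v=\sum v_{d,l}\,e^{\mathrm i(l\varphi-2\pi ds)}$. Then

$$P_\nu=\sum_{d=l\nu}v_{d,l}\,e^{\mathrm il\varphi}.$$

For $d,l\ne0$ we have $|v_{d,l}|\le C/(|d|l^2)$, so $A_{n/k}\le C'/(nk^2)$.

To see that it is positive, choose $l>0$ for which the $l$-th harmonic of $v$ in $\varphi$ is a nonconstant step function of $s$. Let $D_j$ be its jumps. Then $d\,v_{d,l}$ is a fixed nonzero multiple of $\sum_jD_je^{2\pi\mathrm ids_j}$. By Vandermonde's determinant, this cannot vanish for all $d=1,\dots,m$. ∎

Thus, on the scale $hL$, peaks occur only at rational $\nu$, and all have the shape (7) whatever the waveform. Every harmonic on the ray $d=l\nu$ contributes to the height. Keeping a single Fourier coefficient, as in the estimates of [5,7], does not in general give the right constant.

As an example, take the librations of the pendulum $H_0=p^2/2-\cos q$ with $V=-q\rho(\varphi)$. Then $|P_\nu|\le\pi\max|\rho|$ and $P_1(\varphi)=\pm\int_\varphi^{\varphi+\pi}\rho$.

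For $\rho=\cos\varphi$, we get $A_n=4/n$ for odd $n$, and all other $A_\nu$ vanish. Hence $W_{\max}\sim4e\,hL$, which proves that the first peak studied in [7] is the absolute maximum. Over all smooth zero-mean waveforms with $|\rho|\le1$, the supremum of the constant (11) is exactly $2\pi e$. It is approached by smoothed square waves, for which the fundamental harmonic alone would give $16e/\pi$.

## 5. Systems of type II: location of the largest width

Consider the following class.

**(S)** $V=u(z)\cos\varphi$, where $u$ vanishes at the saddles and is nonnegative, but not identically zero, on the chain. The chain is a single loop, or its arcs are cyclically permuted by a canonical symmetry of $H$.

With symmetric sections, all passages have the same map. Write $\lambda_j=\lambda$ and $u(t)=u(\gamma_j(t))$, and put

$$\hat u(\omega)=\int_{-\infty}^{\infty}u(t)e^{\mathrm i\omega t}dt,\qquad B=2e\lambda\hat u(0)+\max_tu(t).$$

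Both type II examples of [7] belong to (S). A well of the ac-driven Duffing oscillator has $u=\sqrt2\operatorname{sech}t$ and $B=\sqrt2(2\pi e+1)$. The pendulum with an oscillating suspension point has $u=2\operatorname{sech}^2t$ and $B=8e+2$.

**Theorem 2.** *For every system of type II, $W_{\max}=O(h)$. Under (S), the following hold.*

*(a) If $\omega_h\to0$ and $\omega_hL\to\infty$, then $\sup_{\omega\le\omega_h}W/h\to B$.*

*(b) There is a constant $C$ such that, for each sufficiently small fixed $\mu>0$, there are frequencies $\omega(h)\to\lambda\mu$ with*

$$\liminf_{h\to0}\frac Wh\ \ge\ B+\lambda\hat u(0)\,\mu^2\Big[\frac{e-1}6\ln^2\frac1\mu-C\ln^{3/2}\frac1\mu\Big].\tag{12}$$

*(c) Consequently $\liminf W_{\max}/h>B$. There are constants $0<\omega_1<\omega_2$ and $\varepsilon>0$ such that, for small $h$, $W\le W_{\max}-\varepsilon h$ at every frequency outside $[\omega_1,\omega_2]$.*

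*(d) The ratio $\liminf W_{\max}/(hB)$ is unbounded over the class (S).*

Raising the frequency to $\lambda\mu$ reduces $|\hat u|$ by only $O(\mu^2)$. The discreteness of the map near the separatrix, absent from the flow (8), gives a larger gain, of order $\mu^2\ln^2(1/\mu)$. The next lemma computes it.

**Lemma 5.** *Let $\ell=\ln(1/\mu)$, $\eta=\mu^2\ell^2/6$ and $y_r=2+\eta-\mu^2\ell^{3/2}$. Consider the orbit*

$$y_i=y_{i-1}+\mu\sin\psi_i,\qquad \psi_{i+1}=\psi_i+\theta_i,\qquad \theta_i=\mu\ln(y_r/y_i),\tag{13}$$

*with $y_0=0$ and $\psi_1=\mu\ell$. For small $\mu$ there is an index $I$ such that $y_1,\dots,y_I>0$ and*

$$\psi_I=O(\mu),\qquad y_I=2e+(e-1)\eta+O(\mu^2\ell^{3/2}).$$

*Proof.* With $f$ as before, put

$$J_i=f(y_i)+1-\cos(\psi_i+\theta_i/2),\qquad \Delta_i=\mu\sin\psi_i .$$

The trapezoidal rule for $\int f'$ gives, for $i\ge2$ and some $\xi_i$ between $y_{i-1}$ and $y_i$,

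$$f(y_i)-f(y_{i-1})=-\frac{\theta_i+\theta_{i-1}}2\sin\psi_i+\frac{\Delta_i^3}{12\xi_i^2}.$$

The cosines in $J_i$ and $J_{i-1}$ have arguments $\psi_i+\theta_i/2$ and $\psi_i-\theta_{i-1}/2$. Expanding both at $\psi_i$, we obtain

$$J_i-J_{i-1}=\frac{\Delta_i^3}{12\xi_i^2}+\frac{\theta_i^2-\theta_{i-1}^2}8\cos\psi_i+O\big(|\theta_i|^3+|\theta_{i-1}|^3\big).\tag{14}$$

*Departure from the separatrix.* Fix a small $\delta>0$. Let $i\le i_*=\lfloor\delta/\mu\rfloor$, and put $\ell_i=\ln(1/(\mu i))$. We claim that $\mu\ell_i\le\theta_i\le3\mu\ell_i$.

Suppose this holds at earlier indices. Since $\sum_{j\le i}\ln(i/j)\le i$, we get

$$\mu i\ell_i\le\psi_i\le3\mu i(\ell_i+2)<1 .$$

Summation gives $y_i\asymp\mu^2i^2\ell_i$, with absolute constants. Therefore $\theta_i=\mu(2\ell_i-\ln\ell_i+O(1))$, which proves the claim if $\delta$ is small.

Summing this sharper formula twice, and using $\psi_i^2=O(1/\ell_i)$, yields

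$$\psi_i=2\mu i\ell_i\,(1+O(\epsilon_i)),\qquad y_i=\mu^2i^2\ell_i\,(1+O(\epsilon_i)),\qquad \epsilon_i=\frac1i+\frac{\ln\ell_i}{\ell_i}.$$

Let $\mathcal R$ denote any quantity that is $O(\mu^2\ell\ln\ell)$. At the first step, $f(y_1)=-2\mu^2\ell^2+\mathcal R$ and $1-\cos(\psi_1+\theta_1/2)=2\mu^2\ell^2+\mathcal R$. So $J_1=\mathcal R$. Now sum (14) over $2\le i\le i_*$:

- The first term equals $\frac{2\mu^2\ell_i}{3i}(1+O(\epsilon_i))$. Since $\sum\ell_i/i=\ell^2/2+O(\ell)$, it contributes $\mu^2\ell^2/3+\mathcal R$.
- In the second term, $\theta_i^2-\theta_{i-1}^2=O(\mu^2\ell_i/i)$, so replacing $\cos\psi_i$ by $1$ costs $O(\mu^2\ell)$. The sum then telescopes to $(\theta_{i_*}^2-\theta_1^2)/8=-\mu^2\ell^2/2+\mathcal R$.
- The third term contributes $O(\mu^3\sum\ell_i^3)=O(\mu^2)$.

Hence $J_{i_*}=-\eta+\mathcal R$.

*Passage around the resonance.* Continue while $0<\psi_i<\pi$ and $y_i\le10$. Then $y_i$ increases and is bounded below by a positive constant. So $\theta_i=O(\mu)$, and $\theta_i$ changes sign at most once. It follows that $\sum\Delta_i$ and $\sum|\theta_i|$ are bounded.

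Each term of (14) is now $O(\mu^2(\Delta_i+|\theta_i|+|\theta_{i-1}|))$. However long this stage lasts, therefore,

$$J_i=-\eta+\mathcal R\le2-y_r-\tfrac12\mu^2\ell^{3/2}.\tag{15}$$

Since $f(y_i)\le J_i<0$, we have $y_i<ey_r<9$, so the stage cannot end at $y=10$. It cannot end with $\psi_{i+1}\ge\pi$, since that would give $J_i\ge2-y_r-O(\mu^2)$. Nor can it last forever: by monotonicity the orbit would converge to $(y_r,0)$ or $(y_r,\pi)$, where $J$ equals $-y_r$ or $2-y_r$, and (15) excludes both.

So there is a first $I$ with $\psi_{I+1}\le0$. Then $\psi_I=O(\mu)$, $y_I>y_r$ and $f(y_I)=-\eta+\mathcal R$. Since $f(ey_r)=0$ and $f'(ey_r)=1$, we obtain $y_I=ey_r-\eta+\mathcal R$. ∎

*Proof of Theorem 2.* Suppose $W_+/h\to\infty$ along some sequence. By Lemma 4, $\omega$ is bounded. Choose $N\to\infty$ with $N\le L$ and $N=o(W_+/h)$. Lemma 2 in case (ii) gives $W_+=o(hN)$, a contradiction. Hence $W_{\max}=O(h)$.

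Now assume (S). At a fixed time $t$ from a crossing with data $(x,\varphi)$, integration of $\dot H=h\omega\,\partial_\varphi V$ gives

$$\frac{H_0}h=x-u(t)\cos(\varphi+\omega t)+\omega\int_t^\infty u(s)\sin(\varphi+\omega s)\,ds+o(1).\tag{16}$$

(a) Let $\omega\to0$. By (5), $|g|\le m\hat u(0)$. Since $\Lambda=m/\lambda$, every resonance has $A\le2\lambda\hat u(0)$. On the tori of Lemma 2,

$$H_0/h=H/h-V\le y+\max u+o(1).$$

Thus $\limsup W_+/h\le B$ along every sequence with $\omega\to0$.

Conversely, choose $\omega$ by $\omega T(hy_r)=2\pi m$, so that $\omega=O(1/L)$. All $\beta_j$ vanish, and $P=\lambda\hat u(0)(1+\cos\varphi)$. For $y_r$ just below $A=2\lambda\hat u(0)$, Lemma 3 gives a crossing with $\varphi\to\pi$ and $x$ arbitrarily close to $eA$. Evaluating (16) at the maximum of $u$ proves (a).

(b) Set $x=\lambda|\hat u(\omega)|\,y$ and $\psi=\varphi+\arg\hat u(\omega)-\pi$. Then $U_j-S_{j+1}=\omega|\hat u(\omega)|\sin\psi$. Fix $\mu$, take $y_r$ from Lemma 5, and choose $\omega(h)\to\lambda\mu$ so that

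$$\frac{\omega(h)}\lambda\,\ln\frac{C_1}{h\lambda|\hat u(\lambda\mu)|\,y_r}\in2\pi\mathbb Z .$$

This is possible because the admissible frequencies have spacing $O(1/L)$.

By Lemma 1, the passage map converges to (13), and the unstable manifold converges to the curve $y=\mu\sin\psi$. The orbit of Lemma 5 is finite and independent of $h$. It is therefore a limit of true orbits on the unstable manifold.

Since $u$ is real and $\hat u(0)>0$, we have $|\hat u(\lambda\mu)|=\hat u(0)+O(\mu^2)$ and $\arg\hat u(\lambda\mu)=O(\mu)$. So $\varphi=\pi+O(\mu)$ at the $I$-th crossing. At the maximum of $u$, formula (16) gives

$$H_0/h=\lambda\hat u(0)\,y_I+\max u+O(\mu^2)+o(1),$$

which is (12).

(c) Fix $\mu$ so small that the bracket in (12) is positive. Then $\liminf W_{\max}/h>B$. On the other hand, $\limsup W/h\le B$ along every sequence with $\omega\to0$ or $\omega\to\infty$, by the proof of (a) and Lemma 4. This proves (c).

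(d) We use a rigorous form of the classical phase-stretching estimate [1,2]. Fix $\omega=\lambda\mu$ with $\hat u(\omega)\ne0$, and put $\zeta=x/(\omega|\hat u(\omega)|)$. Along a subsequence, the passage map tends to

$$\zeta'=\zeta+\sin\psi,\qquad \psi'=\psi+\beta-\mu\ln\zeta'$$

for some constant $\beta$. Call an arc *admissible* if $\psi$ ranges exactly over $[\pi/6,\pi/3]$ modulo $2\pi$, while $\zeta\ge0$ varies by at most $0.1$. The unstable manifold supplies such an arc, with $\zeta=0$.

On an admissible arc, $\zeta'\ge\zeta+1/2$, and $\zeta'$ varies by more than $1/4$. Suppose $\zeta'\le\mu/40$ on the whole arc. Then $\psi'$ varies by more than $10-\pi/6$, so on some subarc it ranges exactly over $[\pi/6,\pi/3]$ modulo $2\pi$. On that subarc $\mu\ln\zeta'$ varies by at most $\pi/3$, and so $\zeta'$ varies by at most $\pi/120$. Its image is again admissible.

After finitely many steps, some point therefore has $\zeta'>\mu/40$. Taking $t$ large in (16) gives

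$$\liminf_{h\to0}\frac{W(h,\omega)}h\ge\frac{\omega^2|\hat u(\omega)|}{40\lambda}.$$

Now fix $H_0$ with a single loop. Choose $u$ with $u(t)=u_1(t/\sigma)$, where $u_1$ is a nonnegative smooth bump supported in $[-1,1]$. As $\sigma\to0$, $B$ stays bounded, while at $\omega=1/\sigma$ the last bound equals $|\hat u_1(1)|/(40\lambda\sigma)\to\infty$. ∎

Theorem 2 does not determine the limit of $W_{\max}/h$ for type II, and (12) is only a lower bound. Its conclusion is consistent with the simulations published in [8] for the pendulum with an oscillating suspension point. At $h=10^{-6}$ they give heights $26.44h$ at $\omega=0.420$ and $28.11h$ at $\omega=0.853$, against $Bh\approx23.75h$. By Theorem 2, such an excess disappears as $h\to0$ for each peak of fixed order, but it does not disappear for the highest peak.
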